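\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dup}{d_{\mathrm{up}}}

\title{A Short Proof of the Sampling Bound\\ for Parabolic PDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sampling bound of Collet and Eckmann says that two solutions of a reaction-diffusion system which are $\eps$-close at enough points of a fixed space-time lattice are $O(\eps)$-close between these points. We derive it from Duhamel's formula and one $L^2$ estimate of the aliasing error. The proof works with the announced mesh, and it reduces the margin of samples needed around the observed region from $1/\eps$ to $\log(1/\eps)$. We then recover the existence of the topological entropy per unit volume, its upper bound, and its determination from samples.
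\end{abstract}

\section{Introduction}

We study systems of $N$ real equations on $\R^d$, $d\le3$, of the form
\begin{equation}\label{rd}
\partial_tu=D\Delta u+F(u).
\end{equation}
The standard example, with $N=2$, is the complex Ginzburg-Landau equation
\[
\partial_tu=(1+i\alpha)\Delta u+u-(1+i\beta)|u|^2u.
\]
Our hypotheses, including the one on $d$, are those of Collet and Eckmann \cite{CE3}. The smallest eigenvalue $\nu_*$ of $(D+D^{\mathrm T})/2$ is positive, and $D_*$ is the Euclidean operator norm of $D$. The solutions of interest are bounded by $Q_*/2$, and the difference $w$ of any two of them satisfies
\begin{equation}\label{lin}
\partial_tw=D\Delta w+M(x,t)w,\qquad \|M(x,t)\|\le M_*,\qquad |w(x,t)|\le Q_*.
\end{equation}
Solutions are understood in the usual integral (Duhamel) sense. These data determine a time and a length,
\begin{equation}\label{scales}
\tau_*=1/M_*,\qquad \delta_*=(\nu_*\tau_*)^{1/2}.
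\end{equation}

The main result of \cite{CE3}, to which its Sections 4--6 are devoted, is the \emph{sampling bound} (Theorem 6.7 there).\footnote{Numbers refer to the arXiv version. The length $\delta_*$ is defined there twice: in Eq.\,(1.9), where the theorem is announced, as in \eqref{scales}, and in Eq.\,(5.5) as $(D_*\tau_*)^{1/2}$. The two agree for scalar $D$. For general $D$ the statement is false with the second definition, as an example in Section~\ref{s:sampling} shows.} It provides constants $B_1,B_2,B_3$, depending on the parameters of \eqref{lin}, with the following property for all $L$ and all $\eps<1/2$. If
\begin{equation}\label{CEhyp}
|w(m\delta_*,t-j\tau_*)|\le\eps\quad\text{for }\ |m|\delta_*\le L+B_1/\eps,\quad 0\le j\le B_2\log(1/\eps),
\end{equation}
where $m\in\Z^d$ and $j\in\Z$, then
\begin{equation}\label{CEconc}
\sup_{|x|\le L}|w(x,t)|\le B_3\eps.
\end{equation}
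Since the lattice does not depend on $\eps$, this makes the entropy of \eqref{rd} accessible to discrete measurements. The proof in \cite{CE3} uses pointwise estimates of three families of kernels, a dissipative bound localized in both position and momentum, interpolation formulas for entire functions of exponential type, and an induction over shrinking domains.

We prove this result (Theorem~\ref{t:sampling}) without these tools, and with a margin of order $\log(1/\eps)$ in place of $B_1/\eps$. The idea is best seen for $w\in L^2$, in units where $\delta_*=\tau_*=1$. The $L^2$ norm of a function is at most the $\ell^2$ norm of its samples plus an aliasing error. This error involves only wave numbers beyond $\pi$, which diffusion damps at rate $\pi^2$. In one time step the term $Mw$ can amplify $w$ by at most a factor $e$. The damping wins, and Duhamel's formula gives
\begin{equation}\label{idea}
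\|w(1)\|_{L^2(\R^d)}\le\|w(1)\|_{\ell^2(\Z^d)}+\tfrac9{10}\|w(0)\|_{L^2(\R^d)}.
\end{equation}
If $w$ is merely bounded, we multiply it by a slowly decaying weight, which perturbs the equation too little to affect \eqref{idea}. The same weight serves at every step, so the iteration is a geometric series.

The ingredients have well-known sources. Localization by weights is used in \cite{CE1,MS} and in \cite{CE3} itself. Determination of solutions by nodal values goes back to Foias and Temam \cite{FT}, and for extended systems to Collet and Titi \cite{CT}. Iterating a one-step contraction is the strategy of \cite{CE3}. Its form here, in which the flow is followed by an interpolation error, is that of discrete data assimilation \cite{HOT,COT}, where the domain is periodic and the resolution is taken sufficiently fine. The aliasing formula is classical \cite{U}, and Wang, Wang and Zhang \cite{WWZ} used Shannon interpolation to recover solutions of the free heat equation approximately from lattice values. Our contribution is to combine these ideas through an aliasing estimate that is integrable in time and small enough to give \eqref{idea} at the mesh \eqref{scales}, for every $D$.

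Section~\ref{s:weight} introduces the weight, Section~\ref{s:alias} bounds the aliasing error, and Section~\ref{s:sampling} completes the proof. The last two sections deduce the results of \cite{CE3} on entropy. No result of \cite{CE3} is used.

\section{Localization in Position Space}\label{s:weight}

We shall treat every lattice $\delta\Z^d\times\tau\Z$ with $\delta\le\delta_*$ and $\tau\le\tau_*$. Passing to a sublattice only discards samples, so we may assume $\delta>\delta_*/2$ and $\tau>\tau_*/2$. We take $\delta$ as the unit of length and $\tau_*$ as the unit of time. Then
\begin{equation}\label{units}
\delta=1,\qquad M_*=1,\qquad 1\le\nu_*=\delta_*^2<4,\qquad \tfrac12<\tau\le1.
\end{equation}

\begin{notation}
The letter $C$ stands for constants which depend only on $D_*/\nu_*$. For functions, $\|\cdot\|$ is the norm of $L^2(\R^d)$, and $\hat g(\xi)=\int e^{-2\pi i\xi\cdot x}g(x)\,\dd x$.
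\end{notation}

Since $\operatorname{Re}\,\bar z\cdot Dz\ge|z|^2$ for $z\in\mathbf C^N$, the symbol of $G_t=e^{tD\Delta}$ has norm at most $e^{-4\pi^2t|\xi|^2}$. By Plancherel's identity and the Schwarz inequality,
\begin{equation}\label{semi}
\|G_tg\|\le\|g\|,\qquad \|\nabla G_tg\|\le t^{-1/2}\|g\|,\qquad \|\widehat{G_tg}\|_{L^1}\le t^{-d/4}\|g\|.
\end{equation}

Let $w$ solve \eqref{lin} for $0\le t\le T$, where $T\le2$. For $a\in\R^d$ and $0<\eta\le1$ we set
\[
\rho(x)=\exp\bigl(-\eta\sqrt{1+|x-a|^2}\bigr),\qquad v=\rho w.
\]
Then $\partial_tv=D\Delta v+f$, with $f=Mv-D(2\nabla\rho\cdot\nabla w+w\Delta\rho)$. From $|\nabla\rho|\le\eta\rho$, $|\Delta\rho|\le3\eta\rho$ and $\rho\nabla w=\nabla v-w\nabla\rho$ we obtain
\begin{equation}\label{fpoint}
|f|\le|v|+C\eta\,(|v|+|\nabla v|).
\end{equation}
The kernel of $G_t$ is $t^{-d/2}$ times a Schwartz function of $x/\sqrt t$, so the integral equation for $w$ shows that $t^{1/2}\nabla w$ is bounded. Hence $Y=\sup_{0<t\le T}t^{1/2}\|f(t)\|$ is finite, and Duhamel's formula holds in $L^2$:
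\begin{equation}\label{duh}
v(t)=G_tv(0)+\int_0^tG_{t-s}f(s)\,\dd s.
\end{equation}

\begin{lemma}\label{l:weight}
There is an $\eta_0>0$, depending only on $D_*/\nu_*$, such that for $\eta\le\eta_0$,
\begin{align}
\|f(t)\|&\le(e^t+C\eta t^{-1/2})\,\|v(0)\|&&(0<t\le T),\label{fbound}\\
\|v(t)\|_\infty\le\|\hat v(t)\|_{L^1}&\le C\|v(0)\|&&(\tfrac12\le t\le T).\label{sup}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{semi} and \eqref{duh}, we have $\|v(t)\|\le\|v(0)\|+\int_0^t\|f(s)\|\,\dd s$, and also $\|v(t)\|+\|\nabla v(t)\|\le Ct^{-1/2}(\|v(0)\|+Y)$. Inserting these bounds in \eqref{fpoint} gives
\[
\|f(t)\|\le\|v(0)\|+\int_0^t\|f(s)\|\,\dd s+C\eta t^{-1/2}(\|v(0)\|+Y).
\]
By Gronwall's lemma,
\[
\|f(t)\|\le e^t\|v(0)\|+C\eta t^{-1/2}(\|v(0)\|+Y).
\]
In particular $Y\le C\|v(0)\|+C\eta Y$. For small $\eta$ this yields $Y\le C\|v(0)\|$, and \eqref{fbound} follows. For \eqref{sup}, apply the last bound of \eqref{semi} to \eqref{duh}. The integral $\int_0^t(t-s)^{-d/4}s^{-1/2}\,\dd s$ which appears is bounded on $[\frac12,2]$ because $d\le3$.
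\end{proof}

\section{The Aliasing Bound}\label{s:alias}

Let $K=[-\frac12,\frac12]^d$, and let $\varphi$ be a continuous function with $\hat\varphi\in L^1\cap L^2$. Its samples $\varphi(m)$, $m\in\Z^d$, are the Fourier coefficients of $p(\xi)=\sum_{n\in\Z^d}\hat\varphi(\xi+n)$. Therefore
\[
\|\varphi\|_{\Z}:=\Bigl(\sum_{m\in\Z^d}|\varphi(m)|^2\Bigr)^{1/2}=\|1_Kp\|.
\]
We define the \emph{aliasing error} by $A\varphi=\hat\varphi-1_Kp$. The triangle inequality gives
\begin{equation}\label{tri}
\|\varphi\|\le\|\varphi\|_{\Z}+\|A\varphi\|.
\end{equation}

\begin{lemma}\label{l:alias}
For $g\in L^2$ and $t>0$ one has $\|AG_tg\|\le\kappa(t)\|g\|$, where
\[
\kappa(t)=\frac65\begin{cases}(\theta/t)^{3/4},&t\le\theta,\\ e^{-\pi^2(t-\theta)},&t\ge\theta,\end{cases}
\qquad\theta=\frac1{8\pi}.
\]
\end{lemma}

\begin{proof}
Let $\varphi=G_tg$. Integrating separately over $K$ and over its translates, we find
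\[
\|A\varphi\|^2=\int_K\Bigl(\Bigl|\sum_{n\ne0}\hat\varphi(\xi+n)\Bigr|^2+\sum_{n\ne0}|\hat\varphi(\xi+n)|^2\Bigr)\dd\xi.
\]
Fix $\xi\in K$ and put $b_n=e^{-4\pi^2t|\xi+n|^2}$. Then $|\hat\varphi(\xi+n)|\le b_n|\hat g(\xi+n)|$ and $b_n\le b_0$. We use the Schwarz inequality on the first term and $b_n\le b_0$ on the second. This bounds the integrand by
\[
\Bigl(\sum_{n\ne0}b_n^2+b_0^2\Bigr)\sum_{n\ne0}|\hat g(\xi+n)|^2.
\]
For $t\le\theta$, Poisson's summation formula gives
\[
\sum_{n\in\Z^d}b_n^2=(\theta/t)^{d/2}\sum_{m\in\Z^d}e^{-\pi|m|^2\theta/t}e^{2\pi im\cdot\xi}
\le(\theta/t)^{3/2}\Bigl(\sum_{j\in\Z}e^{-\pi j^2}\Bigr)^3\le\kappa(t)^2,
\]
since the last sum is less than $1+2/(e^\pi-1)<1.1$ and $1.1^3<(6/5)^2$. Thus
\[
\|AG_tg\|\le\kappa(t)\,\|\hat g\|_{L^2(\R^d\setminus K)}\qquad(t\le\theta).
\]
For $t>\theta$, apply this at time $\theta$ to $G_{t-\theta}g$. Outside $K$ we have $|\xi|\ge\frac12$, so the symbol of $G_{t-\theta}$ has norm at most $e^{-\pi^2(t-\theta)}$ there.
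\end{proof}

\section{The Sampling Bound}\label{s:sampling}

We first consider a single time step, in the units \eqref{units}.

\begin{proposition}\label{p:step}
There is an $\eta\in(0,\eta_0]$, depending only on $D_*/\nu_*$, such that for every solution $w$ of \eqref{lin} on $[0,\tau]$ and every center $a$, the function $v=\rho w$ satisfies
\[
\|v(\tau)\|\le\|v(\tau)\|_{\Z}+\tfrac9{10}\|v(0)\|.
\]
\end{proposition}

\begin{proof}
The Fourier transform of the integral in \eqref{duh} converges in $L^1$, so $A$ can be applied under the integral sign. Lemma~\ref{l:alias} and \eqref{fbound} give
\[
\|Av(\tau)\|\le\Bigl(\kappa(\tau)+\int_0^\tau\kappa(\tau-s)\,(e+C\eta s^{-1/2})\,\dd s\Bigr)\|v(0)\|.
\]
Here
\[
\kappa(\tau)\le\kappa(\tfrac12)<0.02,\qquad
e\int_0^\infty\kappa(s)\,\dd s=\frac{6e}5\Bigl(\frac1{2\pi}+\frac1{\pi^2}\Bigr)<0.86,
\]
and $\int_0^\tau\kappa(\tau-s)s^{-1/2}\,\dd s$ is bounded for $\frac12\le\tau\le1$. Hence $\|Av(\tau)\|\le(0.88+C\eta)\|v(0)\|$. Choose $\eta$ with $C\eta\le0.02$ and use \eqref{tri}.
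\end{proof}

We state the theorem in the original units.

\begin{theorem}[Sampling bound]\label{t:sampling}
Let $d\le3$. There is a constant $B$, depending only on $D_*/\nu_*$, with the following property. Let $0<\delta\le\delta_*$, $0<\tau\le\tau_*$ and $R>0$, and let $w$ solve \eqref{lin} on $\R^d\times[t-R\tau_*,t]$. Suppose that $|w(y,s)|\le\eps$ at all points $(y,s)\in\delta\Z^d\times\tau\Z$ with
\[
|y-x|\le R\delta_*,\qquad t-R\tau_*\le s\le t.
\]
Then
\begin{equation}\label{main}
|w(x,t)|\le B\bigl(\eps+Q_*e^{-R/B}\bigr).
\end{equation}
In particular, if $0<\eps<Q_*$ and $R=R_\eps:=B\log(Q_*/\eps)$, then $|w(x,t)|\le2B\eps$.
\end{theorem}

\begin{proof}
We take $B\ge3$, so that \eqref{main} is trivial for $R\le3$. Let $R>3$. We pass to the units \eqref{units}, fix $\eta$ as in Proposition~\ref{p:step}, and center the weight at $a=x$. Choose $s_0\in\tau\Z\cap[t-2,t-1]$, and put $s_j=s_0-j\tau$ and $n=\lfloor R\rfloor-2$. Then $s_n\ge t-R$.

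At each time $s_j$, $0\le j\le n$, we have $|v(m)|\le\eps\rho(m)$ at the lattice points with $|m-x|\le R$, and $|v(m)|\le Q_*e^{-\eta R/2}\rho(m)^{1/2}$ at the others. Hence
\[
\|v(s_j)\|_{\Z}\le\sigma:=C\bigl(\eps+Q_*e^{-\eta R/2}\bigr).
\]
By Proposition~\ref{p:step}, $\|v(s_j)\|\le\sigma+\frac9{10}\|v(s_{j+1})\|$ for $j<n$. Since $\|v(s_n)\|\le Q_*\|\rho\|$, we get
\[
\|v(s_0)\|\le10\sigma+CQ_*(9/10)^n.
\]
Finally $1\le t-s_0\le2$, so \eqref{sup} gives $|w(x,t)|=e^\eta|v(x,t)|\le C\|v(s_0)\|$. This is \eqref{main}.
\end{proof}

To obtain \eqref{CEconc} from \eqref{CEhyp}, take $\delta=\delta_*$ and $\tau=\tau_*$, put the origin of time at $t$, and apply the theorem at each $x$ with $|x|\le L$. (For $\eps\ge Q_*$ there is nothing to prove.) The samples used have $|m|\delta_*\le L+\delta_*R_\eps$ and $0\le j\le R_\eps$. They are among those of \eqref{CEhyp} for suitable $B_1,B_2$, because $R_\eps\le BQ_*/\eps$ and $R_\eps=O(\log(1/\eps))$ for $\eps<1/2$.

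\begin{remark}
The mesh cannot be enlarged to $\pi\delta_*$. Take $D=\operatorname{diag}(1,\pi^2)$ and let $M$ be the identity, so that $\delta_*=\tau_*=1$. Then $w=(Q_*\sin x_1,0)$ is a stationary solution of \eqref{lin} which vanishes on $\pi\Z^d$. As $(D_*\tau_*)^{1/2}=\pi$, this is also the example announced in the footnote.
\end{remark}

\begin{remark}
Section~\ref{s:alias} is needed only to reach the precise mesh $\delta_*$. In units where $\delta_*=\tau_*=1$, the first two bounds of \eqref{semi} hold in $L^\infty$ up to constants. The proof of Lemma~\ref{l:weight} then gives $\|\nabla v(\tau)\|_\infty\le c\|v(0)\|_\infty$, with $c=c(D,d)$. By the mean value theorem, $\|v(\tau)\|_\infty\le\sup_{\delta\Z^d}|v(\tau)|+c\sqrt d\,\delta\|v(0)\|_\infty$. If $\delta/\delta_*$ is small enough, this can replace Proposition~\ref{p:step}, in any dimension.
\end{remark}

\section{The Topological Entropy per Unit Volume}

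The counting arguments in this section and the next follow \cite{CE3}. We phrase them in space-time, a point of view developed in \cite{Z}. As in \cite{CE3}, we assume that \eqref{rd} has a global attractor which is bounded by $Q_*/2$ and is mapped onto itself by the semi-flow and by translations; see \cite{MS}. Let $\mathcal K$ be the set of solutions on $\R^d\times\R$ which stay in the attractor, and let $Q_L=[-L/2,L/2]^d$.

\begin{definition}
For a bounded set $E\subset\R^d\times\R$, let $S_\eps(E)$ be the logarithm of the least number of sets of diameter at most $\eps$, for the distance $\sup_E|u-u'|$, that cover $\mathcal K$.
\end{definition}

This number is finite for finite $E$, and hence for bounded $E$ by Theorem~\ref{t:sampling}. It is monotone in $E$ and in $\eps$, and invariant under translations of $E$. Intersecting two covers shows that $S_\eps(E\cup E')\le S_\eps(E)+S_\eps(E')$. The $\eps$-entropy and the upper dimension per unit volume are
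\[
H_\eps=\lim_{L\to\infty}\frac{S_\eps(Q_L\times\{0\})}{L^d},\qquad
\dup=\limsup_{\eps\to0}\frac{H_\eps}{\log(1/\eps)}.
\]
The first limit exists by the tiling argument given below. For the finiteness of $\dup$, which we do not use, see \cite{CE2}.

\begin{theorem}\label{t:entropy}
Let $\Lambda$ be $\R^d\times\R$, or $\R^d\times\tau\Z$ with any $\tau>0$, or $\delta\Z^d\times\tau\Z$ with $\delta\le\delta_*$ and $\tau\le\tau_*$. Then the limits in
\begin{equation}\label{h}
h=\lim_{\eps\to0}\lim_{L\to\infty}\frac1{L^d}\lim_{T\to\infty}\frac1T\,S_\eps\bigl(\Lambda\cap(Q_L\times[0,T])\bigr)
\end{equation}
exist, $h$ is the same for all these $\Lambda$, and $h\le M_*\dup$.
\end{theorem}

\begin{remark}
This gives the existence and the upper bound of \cite[Theorems 2.2 and 3.1]{CE3}. There, one counts trajectories which are pairwise distinguished at one of the times $0,\tau,\dots,T$ by an open cover of diameter at most $\eps$ in $L^\infty(Q_L)$, and one minimizes over covers. The logarithm of that count lies between $S_{2\eps}(E)$ and $S_{\eps/4}(E)$, where $E=Q_L\times\{0,\tau,\dots,T\}$. Indeed, a maximal distinguished family is an $\eps$-net on $E$. Conversely, the balls of radius $\eps/2$ around an $\eps/8$-net never distinguish functions at distance at most $\eps/4$. So that count also leads to $h$, whether the inner limits are read as upper or as lower limits.
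\end{remark}

We need one more consequence of Lemma~\ref{l:weight}.

\begin{lemma}\label{l:growth}
For every $\gamma>M_*$ there is a $\Gamma$ such that, given $\eps>0$ and $T_0>\tau_*$, the following holds for some $R$. If a solution of \eqref{lin} satisfies
\[
|w(y,0)|\le\eps':=\eps e^{-\gamma T_0}/\Gamma\quad\text{for }|y-x|\le R,
\]
then $|w(x,t)|\le\eps$ for $\tau_*\le t\le T_0$.
\end{lemma}

\begin{proof}
Take $\delta_*=\tau_*=1$ and $a=x$. By \eqref{duh} and \eqref{fbound}, $\|v(1)\|\le(e+C\eta)\|v(0)\|$. Since $\gamma>1$, we can choose $\eta\le\eta_0$ with $e+C\eta\le e^\gamma$. Apply this bound $\lfloor t\rfloor-1$ times, and then \eqref{sup}, to get
\[
|w(x,t)|\le Ce^{\gamma T_0}\|v(0)\|
\le Ce^{\gamma T_0}\bigl(\eps'\|\rho\|+Q_*e^{-\eta R/2}\|\rho^{1/2}\|\bigr).
\]
Now set $\Gamma=2C\|\rho\|$ and take $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:entropy}]
The limit in $T$ exists by subadditivity and monotonicity; call it $s(L)$. If $\Lambda$ is invariant under the spatial translations $\ell\Z^d$, tiling by copies of $Q_\ell$ gives $s(L)\le(L/\ell+2)^ds(\ell)$. As $s$ is monotone, $s(L)/L^d$ converges to the infimum of $s(\ell)/\ell^d$ over these $\ell$. The limit in $\eps$ is monotone. Denote its value by $h(\Lambda)$.

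Clearly $h(\Lambda)\le h(\R^d\times\R)$. For $\Lambda=\delta\Z^d\times\tau\Z$ the reverse inequality follows from Theorem~\ref{t:sampling}, which gives
\[
S_{2B\eps}(Q_L\times[0,T])\le S_\eps\bigl(\Lambda\cap(Q_{L+2\delta_*R_\eps}\times[-\tau_*R_\eps,T])\bigr).
\]
For $\Lambda=\R^d\times\tau\Z$ it follows from Lemma~\ref{l:growth} with $T_0=\tau_*+\tau$. Applied from each time in $\tau\Z$, the lemma gives
\[
S_\eps(Q_L\times[\tau_*,\tau_*+T])\le S_{\eps'}\bigl(\Lambda\cap(Q_{L+2R}\times[0,T])\bigr).
\]
In both cases the margins do not depend on $L$ or $T$, and they disappear in the limit.

Finally, let $T_0>\tau_*$ be arbitrary, and cover $[0,T]$ by intervals of length $T_0-\tau_*$. By subadditivity and Lemma~\ref{l:growth},
\[
S_\eps(Q_L\times[0,T])\le\Bigl\lceil\frac T{T_0-\tau_*}\Bigr\rceil\,S_{\eps'}(Q_{L+2R}\times\{0\}).
\]
The two inner limits in \eqref{h} thus give at most $H_{\eps'}/(T_0-\tau_*)$. Since $\log(1/\eps')=\gamma T_0+\log(\Gamma/\eps)$, letting $T_0\to\infty$ yields $h\le\gamma\dup$. This holds for every $\gamma>M_*$.
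\end{proof}

\section{Outlook}

In experiments one usually measures the correlation entropy of \cite{GP}. Fix $u\in\mathcal K$, $\delta\le\delta_*$ and $\tau\le\tau_*$, and define
\begin{align*}
P_\eps(E)&=\lim_{J\to\infty}\frac1{J^2}\,\#\Bigl\{0\le j,k<J:\ \sup_{(x,s)\in E}|u(x,s+j\tau)-u(x,s+k\tau)|\le\eps\Bigr\},\\
K_2(\Lambda)&=-\lim_{\eps\to0}\lim_{L\to\infty}\frac1{L^d}\lim_{T\to\infty}\frac1T\log P_\eps\bigl(\Lambda\cap(Q_L\times[0,T])\bigr).
\end{align*}
To avoid assuming that the limits in $J$, $T$ and $L$ exist, we read them all as upper limits, or all as lower limits. Theorem 7.1 of \cite{CE3} then takes the following form.

\begin{theorem}
With either reading, $K_2(\delta\Z^d\times\tau\Z)=K_2(\R^d\times\tau\Z)$.
\end{theorem}

\begin{proof}
Let $E_{L,T}=Q_L\times(\tau\Z\cap[0,T])$ and $n=\lceil R_\eps\tau_*/\tau\rceil$. Translating $E$ by $n\tau$ in time changes the number of pairs by $O(nJ)$, and so leaves $P_\eps(E)$ unchanged. Together with Theorem~\ref{t:sampling}, this gives, for large $L$ and $T$,
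\[
P_\eps(E_{L,T})\le P_\eps\bigl(E_{L,T}\cap(\delta\Z^d\times\tau\Z)\bigr)\le P_{2B\eps}(E_{L-2\delta_*R_\eps,\,T-n\tau}).
\]
The two outer terms lead to the same value of $K_2$.
\end{proof}

We have not determined how coarse the lattice may be. By Section~\ref{s:sampling}, the supremum of the ratios $\delta/\delta_*$ up to which the sampling bound holds for all equations \eqref{lin} lies between $1$ and $\pi$.

\end{document}
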